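\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\dv}{\operatorname{div}}

\title{Spectral Gaussian Comparisons and the Optimal HSI Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every random vector with finite variance and Fisher information compares, in entropy and along the whole heat flow, with a Gaussian model read off from the spectrum of its Langevin generator. The comparison determines the optimal forms of the HSI and WSH inequalities of Ledoux, Nourdin and Peccati, with all equality cases. It also gives a single inequality that strictly improves both HSI and HWI, as those authors asked for.
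\end{abstract}

\section{Introduction}

The Gaussian logarithmic Sobolev inequality \cite{Stam,Gross} is sharp, but it can be improved once more is known about the measure. Let $\nu$ be a centered probability measure on $\R^n$. Write $H$, $I$, $W$ and $S$ for its relative entropy, relative Fisher information, quadratic Wasserstein distance and Stein discrepancy with respect to the standard Gaussian measure $\gamma$. The logarithmic Sobolev inequality reads $H\le I/2$. Otto and Villani \cite{OV} refined it to the HWI inequality
\begin{align}
H\le W\sqrt I-\tfrac12W^2. \label{eq:HWI}
\end{align}
Ledoux, Nourdin and Peccati \cite{LNP} found a second refinement, the HSI inequality, together with a companion WSH inequality that refines Talagrand's bound $W^2\le 2H$ \cite{Tal}:
\begin{align}
H\le \frac{S^2}{2}\log\Big(1+\frac{I}{S^2}\Big),\qquad\quad W\le S\arccos\big(e^{-H/S^2}\big). \label{eq:LNP}
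\end{align}
These have since been applied to entropic central limit theorems \cite{CFP} and extended to manifolds \cite{CTW}.

Two questions remain. First, what are the best functions in \eqref{eq:LNP}? To our knowledge they have not been identified. Second, can \eqref{eq:HWI} and HSI be outperformed by one inequality in all four quantities? This was raised in \cite{LNP}, where the natural interpolation was found to fall back on one of the two, except under a side condition on $W$ and $S$.

We answer both questions. The optimal inequalities are
\begin{align}
H\le S^2\varphi\Big(\frac I{S^2}\Big),\qquad\quad W\le \frac{\sqrt r}{1+\sqrt r}\,S\quad\text{where }\varphi(r)=\frac{H}{S^2}, \label{eq:new}
\end{align}
with
\begin{align}
\varphi(r):=\frac12\int_0^1\frac{sr}{s+(1-s)r}\,ds=\frac{r\,(r\log r-r+1)}{2(r-1)^2},\qquad \varphi(1)=\frac14. \label{eq:phi}
\end{align}
Both come from a Gaussian comparison. To a random vector we attach a measure on $(0,\infty)$, which for a Gaussian is the list of eigenvalues of the covariance. Variance, Fisher information and Stein discrepancy are given exactly by the Gaussian formulas in this measure, and the entropy is at least what the Gaussian formula predicts.

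Section \ref{sec:main} states the comparison and Section \ref{sec:proof} proves it. Section \ref{sec:HSI} treats the HSI inequality, Section \ref{sec:transport} treats the inequalities involving $W$, and Section \ref{sec:closing} closes with what is left open.

\section{Main Result}\label{sec:main}

Throughout, $X\sim\nu$ is a centered random vector in $\R^n$ with finite second moment, and $Z\sim\gamma$ is independent of $X$. If $X$ has a weakly differentiable density $p$, its score is $\rho:=-\nabla p/p$ and its Fisher information is $J(X):=\EE|\rho(X)|^2$; otherwise $J(X):=+\infty$. With $h$ denoting Shannon entropy,
$$
H=-h(X)+\tfrac n2\log(2\pi)+\tfrac12\EE|X|^2,\qquad I=J(X)-2n+\EE|X|^2,\qquad W=W_2(\nu,\gamma).
$$
A matrix field $\tau\in L^2(\nu)$ is a {\bf Stein kernel} for $\nu$ if
$$
\EE\langle X,\phi(X)\rangle=\EE\langle\tau(X),\nabla\phi(X)\rangle_{\HS}\qquad\text{for all }\phi\in C_c^\infty(\R^n;\R^n),
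$$
where $(\nabla\phi)_{ij}=\partial_j\phi_i$. The Stein discrepancy is defined by $S^2:=\inf_\tau\EE\|\tau(X)-\id\|_{\HS}^2$, with $\inf\emptyset=+\infty$. We write $H(\nu)$, $I(\nu)$, $S(\nu)$ when the measure needs to be displayed.

Suppose that $J(X)<\infty$. Let $\LL=\nabla^*\nabla$ be the Langevin generator, a nonnegative self-adjoint operator on $L^2(\nu)$ constructed in Section \ref{sec:gen}. Let $P$ be its projection-valued measure, and let $x_1,\dots,x_n$ be the coordinate functions. Put
$$
m_i:=\langle x_i,P(\cdot)x_i\rangle_{L^2(\nu)},\qquad m:=\sum_{i=1}^n m_i .
$$
The {\bf variance profile} $\Lambda$ of $X$ is the image of the measure $\mu\, m(d\mu)$ on $(0,\infty)$ under $\mu\mapsto v=1/\mu$. If $X$ is Gaussian and its covariance has eigenvalues $v_1,\dots,v_n$, then $\LL x_i=x_i/v_i$ in an eigenbasis, and $\Lambda=\sum_i\delta_{v_i}$. Several Gaussian formulas hold for every $X$.

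\begin{proposition}\label{prop:moments}
If $J(X)<\infty$, then
$$
\int d\Lambda=n,\qquad \int v^{-1}d\Lambda=J(X),\qquad \int v\,d\Lambda\le \EE|X|^2 .
$$
Moreover, $S<\infty$ if and only if $\int v\,d\Lambda=\EE|X|^2$ and $\int v^2d\Lambda<\infty$. In that case
\begin{align}
I=\int\frac{(v-1)^2}{v}\,d\Lambda,\qquad\quad S^2=\int(v-1)^2\,d\Lambda. \label{eq:IS}
\end{align}
\end{proposition}

Our main result says that the Gaussian formulas along the heat flow, and for entropy, hold as inequalities.

\begin{theorem}\label{thm:main}
If $J(X)<\infty$, then
\begin{align}
J(X+\sqrt t Z)&\le\int\frac{d\Lambda(v)}{v+t}\qquad\text{for every }t>0, \label{eq:fisher}\\
h(X)&\ge\frac12\int\log(2\pi e\,v)\,d\Lambda(v). \label{eq:entropy}
\end{align}
Equality holds in \eqref{eq:fisher} for some $t>0$, or in \eqref{eq:entropy}, if and only if $X$ is Gaussian.
\end{theorem}

We illustrate the statement twice before proving it.

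\begin{example}[Stam's inequalities]
Apply Jensen's inequality in the variable $1/v$, whose mean under $\Lambda/n$ is $J(X)/n$. Then \eqref{eq:fisher} gives $n/J(X+\sqrt tZ)\ge n/J(X)+t$, and \eqref{eq:entropy} gives $e^{2h(X)/n}J(X)\ge 2\pi e\,n$. Both are due to Stam \cite{Stam}.
\end{example}

This uses two moments of $\Lambda$. Using the four supplied by Proposition \ref{prop:moments} gives a dimensional form of HSI.

\begin{corollary}\label{cor:two}
Suppose $J(X)$ and $S$ are finite. There exist $v_1,v_2>0$ and reals $n_1,n_2\ge0$, determined by $n$, $\EE|X|^2$, $J(X)$ and $S$, such that
$$
\sum_i n_i=n,\qquad \sum_i n_iv_i=\EE|X|^2,\qquad \sum_i \frac{n_i}{v_i}=J(X),\qquad \sum_i n_i(v_i-1)^2=S^2,
$$
and
$$
h(X)\ge\sum_i\frac{n_i}2\log(2\pi e\,v_i).
$$
\end{corollary}
\begin{proof}
If $\Lambda$ has at most two points in its support, this is \eqref{eq:entropy}. Otherwise, the measure $\kappa:=v^{-1}\Lambda$ has finite moments up to order three, fixed by the four given quantities. Its two-point Gauss quadrature rule \cite[\S3.4]{Szego} has nodes $v_1,v_2>0$ and positive weights, which we write as $n_i/v_i$. The rule is exact on cubics, which gives the four identities.

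Let $q$ be the cubic that agrees to first order with $f(v)=v\log v$ at both nodes. Since $f''''>0$, we have $f\ge q$ on $(0,\infty)$. Hence
$$
\int\log v\,d\Lambda=\int f\,d\kappa\ge\int q\,d\kappa=\sum_i n_i\log v_i,
$$
and \eqref{eq:entropy} finishes the proof.
\end{proof}

When the $n_i$ are integers, the corollary says that a Gaussian with two variance levels has the least entropy among all vectors with the same variance, Fisher information and Stein discrepancy.

\section{Proof of the Main Result}\label{sec:proof}

We first construct $\LL$, prove Proposition \ref{prop:moments}, and list the standard facts used later. We then prove \eqref{eq:fisher} and integrate it to obtain \eqref{eq:entropy}.

\subsection{Preliminaries}

\subsubsection{The Langevin generator}\label{sec:gen}

Assume $J(X)<\infty$. For $f\in C_c^\infty(\R^n)$ and $\phi\in C_c^\infty(\R^n;\R^n)$, integration by parts gives
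$$
\EE\langle\nabla f,\phi\rangle=\EE\big[f\,(\langle\rho,\phi\rangle-\dv\phi)\big],
$$
with all functions evaluated at $X$. Since $\langle\rho,\phi\rangle-\dv\phi\in L^2(\nu)$, the gradient is a well-defined closable operator from $C_c^\infty\subset L^2(\nu)$ to $L^2(\nu;\R^n)$. Denote its closure by $\nabla$ and the domain of the closure by $\DD$. Then $\LL:=\nabla^*\nabla$ is self-adjoint and nonnegative, and $\|\LL^{1/2}f\|=\|\nabla f\|$ for $f\in\DD$. Norms are those of $L^2(\nu)$, and $\LL$ acts on vector fields coordinatewise.

Multiplying by cutoffs $\chi(x/R)$ and letting $R\to\infty$ shows that $1\in\DD$ and $x_i\in\DD$, with $\nabla x_i=e_i$. The identity $\EE\,\partial_if=\EE[\rho_if]$ extends from $C_c^\infty$ to $\DD$. Therefore
\begin{align}
\LL x_i=\rho_i,\qquad 1\le i\le n. \label{eq:Lx}
\end{align}

\subsubsection{Moments of the profile}

The minimal Stein kernel below is the one constructed under a Poincar\'e inequality by Courtade, Fathi and Pananjady \cite{CFP}.

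\begin{proof}[Proof of Proposition \ref{prop:moments}]
By the spectral theorem and \eqref{eq:Lx},
$$
\int d\Lambda=\sum_i\|\nabla x_i\|^2=n,\qquad \int v^{-1}d\Lambda=\sum_i\|\LL x_i\|^2=J(X),\qquad \int v\,d\Lambda=\EE|X|^2-m(\{0\}).
$$
For $\epsilon>0$, put $f_{i,\epsilon}:=\LL^{-1}P([\epsilon,\infty))x_i$. This function lies in the domain of $\LL$, and
\begin{align}
\EE[x_if_{i,\epsilon}]=\|\nabla f_{i,\epsilon}\|^2=\int_{[\epsilon,\infty)}\mu^{-1}dm_i . \label{eq:feps}
\end{align}

Let $\tau$ be a Stein kernel with rows $\tau_i$. By closure, $\EE[x_if]=\EE\langle\tau_i,\nabla f\rangle$ for all $f\in\DD$. We make three choices of $f$.
\begin{enumerate}[(i)]
\item The function $f=P(\{0\})x_i$ has zero gradient, so $m(\{0\})=0$.
\item Taking $f=x_i$ and summing over $i$ gives $\EE\operatorname{Tr}\tau=\EE|X|^2$.
\item Taking $f=f_{i,\epsilon}$, we get $\int_{[\epsilon,\infty)}\mu^{-1}dm_i\le\|\tau_i\|^2$ from \eqref{eq:feps} and Cauchy--Schwarz. Hence $\int v^2d\Lambda\le\EE\|\tau\|_{\HS}^2$.
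\end{enumerate}
Expanding the square now gives $\EE\|\tau-\id\|_{\HS}^2\ge\int(v-1)^2d\Lambda$.

Conversely, suppose $m(\{0\})=0$ and $\int v^2d\Lambda<\infty$. Then $\nabla f_{i,\epsilon}$ is Cauchy as $\epsilon\to0$; call its limit $\tau_i$. For $f\in C_c^\infty$,
$$
\EE\langle\tau_i,\nabla f\rangle=\lim_{\epsilon\to0}\EE[f\,\LL f_{i,\epsilon}]=\EE[x_if].
$$
So $\tau$ is a Stein kernel, and it attains equality in (iii). This proves the formula for $S^2$. The formula for $I$ follows from $I=J(X)-2n+\EE|X|^2$.
\end{proof}

\subsubsection{The Ornstein--Uhlenbeck flow}

For $s\in[0,1]$, let $\nu^s$ be the law of $X^s:=\sqrt sX+\sqrt{1-s}\,Z$. Note that $I(\nu^s)<\infty$ for $s<1$, and that $\nu^s\ne\gamma$ for $s>0$ unless $\nu=\gamma$. We use de Bruijn's identity \cite{Stam,Barron} in the two forms
\begin{align}
h(X+\sqrt TZ)-h(X)=\frac12\int_0^TJ(X+\sqrt tZ)\,dt,\qquad H(\nu^b)-H(\nu^a)=\int_a^bI(\nu^s)\,\frac{ds}{2s}, \label{eq:deBruijn}
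\end{align}
where $0\le a\le b\le1$ and the entropies are finite. We also use the following three estimates.

\begin{lemma}[\cite{OV,BGL,LNP}]\label{lem:OU}
For $s\in[0,1)$,
$$
W\le\int_0^1\sqrt{I(\nu^\sigma)}\,\frac{d\sigma}{2\sigma},\qquad H(\nu^s)\le\frac{s\,W^2}{2(1-s)},\qquad S(\nu^s)\le s\,S .
$$
\end{lemma}

The first is the integrated form of Otto and Villani's bound on the speed of the flow. The second follows from joint convexity of relative entropy, applied to an optimal coupling of $\nu$ and $\gamma$. The third holds because $\EE[s\tau(X)+(1-s)\id\,|\,X^s]$ is a Stein kernel for $\nu^s$ whenever $\tau$ is one for $\nu$.

\subsection{Comparison of Fisher informations}

Let us first describe the idea. The score of $X+\sqrt tZ$ has two known representations as a conditional expectation. One uses the score of $X$. The other, due to Nourdin, Peccati and Swan \cite{NPS}, uses a Stein kernel multiplied by $Z$. The proof of HSI in \cite{LNP} takes the better of the two at each time. But the two are orthogonal, so it pays to use both at once, and the best way to divide the score between them is given by the resolvent of $\LL$. A similar freedom in representing a score underlies the variational formula of Ball, Barthe and Naor \cite{BBN}.

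\begin{proposition}\label{prop:fisher}
Inequality \eqref{eq:fisher} holds. If it is an equality for some $t>0$, then $X$ is Gaussian.
\end{proposition}
\begin{proof}
Fix $t>0$, and put $Y:=X+\sqrt tZ$ and $F:=(1+t\LL)^{-1}\rho$, so that $\rho=F+t\LL F$. Let $\phi\in C_c^\infty(\R^n;\R^n)$. Integrate by parts in $X$ with $Z$ fixed, and then in $Z$ with $X$ fixed:
\begin{align*}
\EE\dv\phi(Y)&=\EE\langle\rho(X),\phi(Y)\rangle\\
&=\EE\langle F(X),\phi(Y)\rangle+t\,\EE\langle\nabla F(X),\nabla\phi(Y)\rangle_{\HS}\\
&=\EE\big\langle F(X)+\sqrt t\,\nabla F(X)Z,\ \phi(Y)\big\rangle .
\end{align*}
Thus the score $\rho_t$ of $Y$ satisfies
\begin{align}
\rho_t(Y)=\EE\big[F(X)+\sqrt t\,\nabla F(X)Z\,\big|\,Y\big]. \label{eq:rep}
\end{align}
The two terms inside the conditional expectation are orthogonal, since $Z$ is centered and independent of $X$. Using \eqref{eq:Lx}, we obtain
$$
J(Y)\le\|F\|^2+t\|\nabla F\|^2=\langle\rho,(1+t\LL)^{-1}\rho\rangle=\int\frac{\mu^2}{1+t\mu}\,dm(\mu)=\int\frac{d\Lambda(v)}{v+t}.
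$$

If equality holds, then \eqref{eq:rep} holds almost surely without the conditional expectation. By Fubini's theorem there is a point $x$ with
$$
\rho_t(x+\sqrt tz)=F(x)+\sqrt t\,\nabla F(x)z\qquad\text{for almost every }z.
$$
Since $\rho_t$ is smooth, it is affine, and $Y$ is Gaussian. Dividing characteristic functions shows that $X$ is Gaussian.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Delta(t)\ge0$ be the difference between the two sides of \eqref{eq:fisher}. The entropy $h(X)$ is finite because $\EE|X|^2$ and $J(X)$ are. Combining \eqref{eq:deBruijn} with $h(X+\sqrt TZ)\ge\frac n2\log(2\pi eT)$ and $\int d\Lambda=n$ gives
$$
h(X)\ge\frac12\int\log\Big(2\pi e\,\frac{vT}{v+T}\Big)d\Lambda(v)+\frac12\int_0^T\Delta(t)\,dt .
$$
Both $v$ and $1/v$ are $\Lambda$-integrable, so we may let $T\to\infty$ by monotone convergence. This yields \eqref{eq:entropy}. Equality forces $\Delta(t)=0$ for almost every $t$, and then $X$ is Gaussian by Proposition \ref{prop:fisher}. Conversely, for Gaussian $X$ both statements are identities, since $\Lambda=\sum_i\delta_{v_i}$. \qed

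\section{Application: the optimal HSI inequality}\label{sec:HSI}

Call $\nu$ a {\bf one-level Gaussian} if it is a centered Gaussian whose covariance has an eigenvalue $v\in(0,\infty)\setminus\{1\}$ of some multiplicity $\ell\ge1$, with all other eigenvalues equal to $1$. For such a measure,
\begin{align}
H=\frac\ell2(v-1-\log v),\qquad I=\ell\,\frac{(v-1)^2}v,\qquad S^2=\ell(v-1)^2,\qquad W^2=\ell(\sqrt v-1)^2. \label{eq:onelevel}
\end{align}
For $I,S>0$, define
$$
k(s):=\Big(\frac1I+\frac{1-s}{s\,S^2}\Big)^{-1},\qquad \Phi(I,S^2):=\frac12\int_0^1k(s)\,ds=S^2\varphi(I/S^2).
$$
The function $\Phi$ is continuous, homogeneous of degree one, and strictly increasing in each argument. By \eqref{eq:phi}, $\varphi$ is a concave increasing bijection of $(0,\infty)$.

\begin{lemma}\label{lem:decay}
Let $\nu\ne\gamma$ have finite $I$ and $S$. Then $I(\nu^s)\le s\,k(s)$ for every $s\in(0,1)$. Equality for some $s$ forces $\nu$ to be a one-level Gaussian.
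\end{lemma}
\begin{proof}
Since $I>0$, \eqref{eq:IS} shows that $S>0$. Write $v_s:=sv+1-s$. Rescaling \eqref{eq:fisher} with $t=(1-s)/s$ gives $J(X^s)\le\int v_s^{-1}d\Lambda$. Proposition \ref{prop:moments} gives $\EE|X^s|^2=\int v_s\,d\Lambda$. Hence
$$
I(\nu^s)\le\int\frac{(v_s-1)^2}{v_s}\,d\Lambda=s^2\int\frac{1/v}{s+(1-s)/v}\,(v-1)^2\,d\Lambda .
$$
By \eqref{eq:IS}, $S^{-2}(v-1)^2\Lambda$ is a probability measure under which $1/v$ has mean $r:=I/S^2$. The map $\mu\mapsto\mu/(s+(1-s)\mu)$ is strictly concave, so Jensen's inequality gives
$$
I(\nu^s)\le \frac{s^2S^2r}{s+(1-s)r}=s\,k(s).
$$
In case of equality, $X$ is Gaussian by Theorem \ref{thm:main}, and $\Lambda$ is supported on $\{1,1/r\}$ by strict concavity.
\end{proof}

\begin{theorem}[Optimal HSI inequality]\label{thm:HSI}
Let $\nu\ne\gamma$ have finite $I$ and $S$. Then
\begin{align}
H\le S^2\varphi(I/S^2)<\frac{S^2}2\log\Big(1+\frac I{S^2}\Big). \label{eq:HSI}
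\end{align}
Equality holds in the first inequality if and only if $\nu$ is a one-level Gaussian. In particular, $\varphi$ is the smallest continuous function for which that inequality is true.
\end{theorem}
\begin{proof}
By \eqref{eq:deBruijn} and Lemma \ref{lem:decay}, $H\le\frac12\int_0^1k(s)\,ds$, with equality only for one-level Gaussians. For these, \eqref{eq:onelevel} gives $I/S^2=1/v$ and $H/S^2=\varphi(1/v)$. So equality does hold, and every ratio $I/S^2\ne1$ occurs. For the second inequality, note that $k(s)<\min\{I,\,sS^2/(1-s)\}$ on $(0,1)$, and that this minimum integrates to $S^2\log(1+I/S^2)$.
\end{proof}

\begin{example}[Measures with a spectral gap]
Suppose that $I<\infty$ and that $\nu$ satisfies a Poincar\'e inequality with constant $C$. Then $m$ is supported on $[1/C,\infty)$, so $\Lambda$ is supported on $(0,C]$ and \eqref{eq:IS} gives $S^2\le CI$. Theorem \ref{thm:HSI} then yields $H\le C\varphi(1/C)\,I$. This is the improved logarithmic Sobolev inequality of Fathi, Indrei and Ledoux \cite{FIL}, with their constant. Thus the spectral gap in that result can be replaced by the weaker hypothesis $S^2\le CI$.
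\end{example}

In limit theorems HSI is usually applied to isotropic measures, and no one-level Gaussian is isotropic. This restriction does not allow a better dimension-free bound.

\begin{proposition}\label{prop:iso}
For every $r\in(0,\infty)\setminus\{1\}$, there is a sequence of centered measures with identity covariance, in growing dimension, along which $I/S^2\to r$ and $H/S^2\to\varphi(r)$.
\end{proposition}
\begin{proof}
Put $v:=1/r$. For an integer $\ell>\max\{v,1\}$, split $\R^{\ell^2}$ into $\ell$ blocks of dimension $\ell$. Let $\Sigma_j$ equal $v\id$ on block $j$ and $w\id$ on the other blocks, where $w:=(\ell-v)/(\ell-1)$. Let $K$ be uniform on $\{1,\dots,\ell\}$, and let $X\sim N(0,\Sigma_K)$ given $K$. Then $X$ has identity covariance.

The field $\EE[\Sigma_K|X]$ is a Stein kernel, Fisher information is convex, and the mutual information between $K$ and $X$ is at most $\log\ell$. Therefore, with $\nu_1:=N(0,\Sigma_1)$,
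$$
S^2\le\|\Sigma_1-\id\|_{\HS}^2,\qquad I\le I(\nu_1),\qquad H\ge H(\nu_1)-\log\ell .
$$
Since $(\ell-1)(w-1)^2\to0$ as $\ell\to\infty$, it follows that
$$
\limsup\frac{S^2}\ell\le(v-1)^2,\qquad\limsup\frac I\ell\le\frac{(v-1)^2}v,\qquad\liminf\frac H\ell\ge\Phi\Big(\frac{(v-1)^2}v,(v-1)^2\Big).
$$
We also have $H/\ell\le\Phi(I/\ell,S^2/\ell)$. Continuity and strict monotonicity of $\Phi$ then force all three ratios to converge to the stated bounds.
\end{proof}

\section{Application: transport inequalities}\label{sec:transport}

We begin with the inequality in all four quantities. It holds for every measure, with no convexity assumption and no side condition.

\begin{theorem}[HWSI inequality]\label{thm:HWSI}
Let $\nu\ne\gamma$ have finite $I$ and $S$. Then
\begin{align}
H\le\min_{0\le s<1}\left\{\frac12\int_s^1\Big(\frac1I+\frac{1-\sigma}{\sigma S^2}\Big)^{-1}d\sigma+\frac{s\,W^2}{2(1-s)}\right\}. \label{eq:HWSI}
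\end{align}
The right-hand side is at most $S^2\varphi(I/S^2)$. It is strictly smaller than both the HWI bound in \eqref{eq:HWI} and the HSI bound in \eqref{eq:LNP}.
\end{theorem}
\begin{proof}
Write $H=H(\nu^s)+\int_s^1I(\nu^\sigma)\frac{d\sigma}{2\sigma}$. Bound the first term by Lemma \ref{lem:OU} and the second by Lemma \ref{lem:decay}. This gives \eqref{eq:HWSI}, and the minimum is attained because $W>0$.

The choice $s=0$ gives $S^2\varphi(I/S^2)$, which is strictly below the HSI bound by \eqref{eq:HSI}. Next, $W^2\le2H\le I$, so $s:=1-W/\sqrt I$ lies in $[0,1)$. Since $k(\sigma)<I$ for $\sigma<1$, the value at this $s$ is strictly less than
\[
\frac{(1-s)I}2+\frac{s\,W^2}{2(1-s)}=W\sqrt I-\frac{W^2}2. \qedhere
\]
\end{proof}

\begin{remark}
The gain need not be marginal. Evaluate the bounds at $I/S^2=S^2/W^2=R$ and let $R\to\infty$. The HWI bound is $(1+o(1))W\sqrt I$, and even the optimal HSI bound exceeds it by a factor of order $\log R$. Taking $1-s=y/R$ in \eqref{eq:HWSI} gives
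$$
\Big(\tfrac12\log(1+y)+\tfrac1{2y}+o(1)\Big)W\sqrt I ,
$$
and the constant is less than $0.8$ at $y=(1+\sqrt5)/2$.
\end{remark}

We now turn to WSH. As in \cite{LNP}, we apply HSI along the flow, following the method of Otto and Villani. To reach the optimal function, we must also keep track of the decay of $S$. Define
$$
\omega(r):=\frac{\sqrt r}{1+\sqrt r}.
$$

\begin{theorem}[Optimal WSH inequality]\label{thm:WSH}
Let $\nu\ne\gamma$ have finite $H$ and $S$. Then
$$
W\le S\,\omega\big(\varphi^{-1}(H/S^2)\big),
$$
with equality if and only if $\nu$ is a one-level Gaussian. In particular, $\omega\circ\varphi^{-1}$ is the smallest continuous function for which this is true.
\end{theorem}
\begin{proof}
We need three facts about $\varphi$ and $\omega$. Differentiating the closed forms gives
\begin{align}
4\varphi(r)-r=2r(1-r)\varphi'(r),\qquad\quad 2\omega(r)-2r(1-r)\omega'(r)=\sqrt r . \label{eq:odes}
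\end{align}
Next, differentiate the integral in \eqref{eq:phi} and substitute $x=s/(1-s)$. Since $(x+1)(x+r)\ge x(x+1+r)$,
\begin{align}
\varphi'(r)=\frac12\int_0^\infty\frac{x^2\,dx}{(x+1)^2(x+r)^2}\le\frac1{2(1+r)}\le\frac1{(1+\sqrt r)^2}=2\sqrt r\,\omega'(r). \label{eq:deriv}
\end{align}

For $s\in(0,1)$, the measure $\nu^s\ne\gamma$ has finite Fisher information and $0<S(\nu^s)\le sS$. Define
$$
A_s:=sS,\qquad r_s:=\varphi^{-1}\big(H(\nu^s)/A_s^2\big),\qquad y_s:=I(\nu^s)/A_s^2,\qquad \Psi(s):=A_s\,\omega(r_s).
$$
Theorem \ref{thm:HSI} and monotonicity of $\Phi$ give
\begin{align}
H(\nu^s)\le\Phi\big(I(\nu^s),S(\nu^s)^2\big)\le\Phi\big(I(\nu^s),A_s^2\big), \label{eq:chain}
\end{align}
which says that $y_s\ge r_s$.

By \eqref{eq:deBruijn}, $r_s$ is locally absolutely continuous, and $2s\,\varphi'(r_s)\,\frac{dr_s}{ds}=y_s-4\varphi(r_s)$ almost everywhere. Dropping subscripts, and using first \eqref{eq:odes} and then \eqref{eq:deriv}, we obtain
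\begin{align*}
2s\,\Psi'(s)&=A\Big(2\omega(r)+\frac{\omega'(r)}{\varphi'(r)}\big(y-4\varphi(r)\big)\Big)
=A\Big(\sqrt r+\frac{\omega'(r)}{\varphi'(r)}(y-r)\Big)\\
&\ge A\Big(\sqrt r+\frac{y-r}{2\sqrt r}\Big)\ \ge\ A\sqrt y\ =\ \sqrt{I(\nu^s)} .
\end{align*}
Divide by $2s$ and integrate over $(0,1)$. We have $\Psi(0+)=0$, and $H(\nu^s)\to H$ as $s\to1$. Lemma \ref{lem:OU} therefore gives $W\le\Psi(1-)=S\,\omega(\varphi^{-1}(H/S^2))$.

If equality holds, then $y_s=r_s$ for almost every $s$, so \eqref{eq:chain} is an equality for such $s$. By Theorem \ref{thm:HSI}, $\nu^s$ is a one-level Gaussian. Hence so is $\nu$, which is nondegenerate because $H<\infty$. Conversely, for a one-level Gaussian, \eqref{eq:onelevel} gives $H/S^2=\varphi(1/v)$ and $W/S=1/(1+\sqrt v)=\omega(1/v)$.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

Theorem \ref{thm:main} reduces bounding the entropy by variance, Fisher information and Stein discrepancy to a moment problem on the half-line. This is why the optimal functions in \eqref{eq:new} are explicit and have Gaussian extremizers.

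The Wasserstein distance does not enter the same way, since we have no formula for it in terms of the profile. Inequality \eqref{eq:HWSI} is an equality on one-level Gaussians and strictly improves both of its predecessors, but we do not claim that it is optimal for every value of $(W,S,I)$. Finding the exact four-variable bound remains open. We have also not treated the non-Gaussian reference measures of \cite{LNP,CTW}, since the representation \eqref{eq:rep} uses the additive form of the Gaussian flow.

\end{document}
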